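# Onset of robustness against noise: Exact phase behavior of evolved Boolean networks with arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of selection for robustness against noise in Boolean networks of majority functions, a model of evolved gene regulation introduced by Peixoto. The model was previously analyzed numerically within a blockmodel ansatz, which indicated a continuous transition to a "segregated core" at a finite selective pressure. We derive its exact free energy over all networks and prove that the phase diagram is different. Below the critical noise of the random network, any positive selective pressure improves robustness. Above it there is a threshold, and the transition is always of first order. We obtain the exponents and amplitudes near the point where these regimes meet. We also prove that a segregated core emerges under strong selection, and find its asymptotic size, its in-degree and the residual error.

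## I. Introduction

Gene expression fluctuates, yet a regulatory network must hold its state for long times [1]. Boolean networks [2] offer a simple setting in which to ask what wiring makes this possible. When every node takes the majority of its noisy inputs, a random network remembers its initial state only below a critical noise $P_r$ [3,4]. A small, densely connected set of regulators can extend this range [5].

Peixoto [6] asked which topologies arise when networks are selected for this kind of memory. He mapped the evolutionary process onto a Gibbs ensemble, in which the selective pressure $\beta$ acts as an inverse temperature, and minimized the free energy numerically over stochastic blockmodels. He reported a second-order transition from a random topology to a segregated core, with a positive threshold $\beta^*$ on both sides of $P_r$, and argued that two blocks describe the ensemble exactly. The same approach was later applied to percolation and other fitness criteria [7–9]. To our knowledge, the original ensemble has not been solved without the ansatz.

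Here we solve it in terms of an exact variational formula, from which we prove the following.

1. For $P\le P_r$ there is no threshold. The gain in robustness is initially linear in $\beta$ for $P<P_r$, and grows as $\beta^{1/3}$ at $P=P_r$.
2. For every $P>P_r$ there is a finite threshold $\beta^*>0$, at which the error drops *discontinuously*. Near $P_r$ the threshold scales as $(P-P_r)^{3/2}$ and the jump as $(P-P_r)^{1/2}$, with explicit amplitudes.
3. For large $\beta$, almost all inputs come from a core whose relative size is of order $1/(\beta\ln\beta)$ and whose in-degree is of order $\ln\beta$. The amplitudes are again explicit.

The first two statements correct the phase diagram of Ref. [6]. The third proves its central qualitative prediction and makes it quantitative.

Ensembles of this kind are governed by large deviations of sparse random graphs. These have been studied with the cavity method [10], and rigorously for local neighborhood statistics [11,12], where rate functions can also be written as relative entropies. Discontinuous transitions are known in other biased ensembles [13,14]. Our counting argument adapts the moment calculations for attractors and fixed points of random Boolean networks [15,16]. We apply it to node reliabilities, which lets us reach the long-time limit.

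Sections II and III define the model and the ensemble. Section IV derives the free energy, Sec. V the phase diagram, and Sec. VI the properties of the core. All results are analytical.

## II. The model

Each of $N$ nodes carries a Boolean variable $\sigma_i$ and has an odd number $k_i$ of inputs. At every step, each input is flipped independently with probability $P\in(0,1/2)$, and all nodes adopt the majority of what they read. The system starts with all $\sigma_i=0$, and the value 1 counts as an error.

We call $x_i(t)=1-2\Pr[\sigma_i(t)=1]$ the *reliability* of node $i$. Its average over nodes is $m_t$, and the average error is $b_t=(1-m_t)/2$.

Let $\theta=1-2P$. A node whose inputs are independent, with reliabilities $\mathbf x=(x_1,\dots,x_k)\in[0,1]^k$, has reliability

$$F(\mathbf x)=\mathbb E\,\mathrm{sgn}(s_1+\dots+s_k),\tag{1}$$

where the $s_j$ are independent signs with means $\theta x_j$. This function is multilinear and vanishes at $\mathbf x=0$.

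The derivative $\partial_jF$ equals $\theta$ times the probability that the other $k-1=2n$ signs tie. That probability is multilinear in their means, so it is largest when each sign is either fair or fixed at $+1$. With $r$ signs fixed it equals $2^{r-2n}\binom{2n-r}{n}$, which does not increase with $r$. Hence

$$0\le\partial_jF\le\theta a_k,\qquad 0\le F\le\theta a_k\sum_jx_j,\qquad a_k=2^{1-k}\binom{k-1}{(k-1)/2}\le1.\tag{2}$$

For equal arguments we write $f_k(x)=F(x,\dots,x)$, so that

$$f_k'(x)=\theta ka_k(1-\theta^2x^2)^{(k-1)/2}.\tag{3}$$

A noisy input is equivalent to one that is replaced by a fair coin with probability $2P$. The dynamics is therefore monotone, and on any network $0\le x_i(t)\le f_{k_i}(1)$ for $t\ge1$.

We fix the average in-degree $c>1$. A random network has the in-degree distribution $p_k=\lambda^k/(k!\sinh\lambda)$ on odd $k$, with $c=\lambda/\tanh\lambda$. Averages over $p_k$ are written $\langle\cdot\rangle$.

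The stationary reliability $m_r$ of a random network is the largest fixed point of the strictly concave function $f(m)=\langle f_k(m)\rangle$. The slope $\Lambda=f'(0)=\theta\langle ka_k\rangle$ equals one at $P=P_r$. For $P<P_r$ we have $m_r>0$ and $f'(m_r)<1$, and otherwise $m_r=0$. We will often use

$$\omega(m)\equiv1-\frac{f(m)}m=\Delta+Am^2+O(m^4),\qquad \Delta=1-\Lambda=\frac{P-P_r}{1/2-P_r},\tag{4}$$

where $A=\theta^3\langle k(k-1)a_k\rangle/6$. Concavity of each $f_k$, together with the $k=3$ term, also gives $\omega\ge\Delta+p_3\theta^3m^2/2$ for all $m\in(0,1]$.

## III. Evolutionary ensemble

Let $\mathbb P$ be the law under which in-degrees are drawn independently from $p_k$ and each input is a uniformly chosen node. Let $\pi_0$ be $\mathbb P$ conditioned on having exactly $M=cN+O(1)$ edges, with $M$ of the same parity as $N$. The conditioning event has probability of order $N^{-1/2}$. This is the ensemble of configurations counted in Ref. [6], with loops and parallel edges allowed.

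The steady state of mutation and selection is taken, as in that work, to be

$$\pi_\beta(G)\propto\pi_0(G)\,e^{-\beta Nb_T(G)}.\tag{5}$$

Here $b_T$ is the error of the actual dynamics on $G$, without an annealed approximation. A finite noisy network eventually forgets its initial state, so the limit $N\to\infty$ must precede $T\to\infty$. The free energy is then determined by

$$\psi(\beta)=\lim_{T\to\infty}\lim_{N\to\infty}\frac1N\ln\mathbb E_{\pi_0}e^{\beta Nm_T/2}.\tag{6}$$

The inner limit may be read as an upper or a lower limit, with the same result. A property is *typical* if, for any given tolerance and all large $T$, its probability under $\pi_\beta$ tends to one as $N\to\infty$.

## IV. Reliability profiles and the free energy

We describe a network by its *profile* $\rho$, the distribution over nodes of the list $\mathbf x=(x_1,\dots,x_k)$ of input reliabilities. The length $k$ is part of the list. Let $\mu_\rho$ be the law of $F(\mathbf x)$ under $\rho$, and let $m(\rho)$ be its mean.

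If nodes with reliability distribution $\mu$ were wired at random, their lists would follow the law $R_\mu$, under which $k\sim p$ and the entries are independent with law $\mu$. We define

$$I(\rho)=D(\rho\,\|\,R_{\mu_\rho})\quad\text{if }E_\rho k=c,\qquad I(\rho)=\infty\quad\text{otherwise},\tag{7}$$

where $D$ is the relative entropy. We will show that

$$\psi(\beta)=\max_\rho\left[\frac\beta2\,m(\rho)-I(\rho)\right].\tag{8}$$

We will also show that, for $\beta>0$, the profile of a typical network at time $T$ lies in any prescribed weak neighborhood of the set of maximizers, and that $m_T$ is close to the corresponding $m(\rho)$. We call the maximizers *optimal profiles*.

The distributions with $E_\rho k\le c+1$ form a weakly compact set $\mathcal K$. On it $m(\rho)$ is continuous. The function $I$ is lower semicontinuous, because relative entropy is, and because a bound on $I$ makes $k$ uniformly integrable. The maximum in Eq. (8) is therefore attained.

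We will repeatedly use the Donsker–Varadhan inequality [17],

$$I(\rho)\ge E_\rho g-\ln E_{R_{\mu_\rho}}e^g.\tag{9}$$

It holds for any $g$ growing at most linearly in $k$. The supremum of the right side over bounded continuous $g$ equals the relative entropy.

### A. Selection preserves the local tree structure

Fix $\eta>0$, $L$ and $T$. Outside an event of $\pi_0$-probability at most $e^{-LN}$, the following hold for suitable constants $\delta_0>0$ and $K$.

- **(G1)** Every set of at most $\delta_0N$ nodes meets at most $\eta N$ edges.
- **(G2)** For all but $\eta N$ nodes, the input neighborhood of depth $T$ is a tree whose nodes have total degree at most $K$.

Since $\pi_\beta\le e^{\beta N/2}\pi_0$, the exceptional event can be discarded by taking $L$ large.

For (G1), the probability that some such set is the source of $\eta N/2$ edges is at most $2^{N+M}\delta_0^{\eta N/2}$. The $\mathbb P$-probability that some such set receives $\eta N/2$ edges is at most $2^Ne^{-t\eta N/2}\langle e^{tk}\rangle^{\delta_0N}$ for any $t>0$. Both bounds are small enough if we choose $t$ large and then $\delta_0$ small.

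For (G2), at most $2M/K$ nodes have degree above $K$. For large $K$, applying (G1) $T$ times shows that at most $\eta N/2$ nodes lie within $T$ steps downstream of them.

Any other node whose neighborhood is not a tree sees an undirected cycle of length at most $2T$, made of nodes of degree at most $K$. Each such cycle is seen by a bounded number of these nodes and meets a bounded number of similar cycles. If $\eta N/2$ nodes are affected, there are therefore $r$ disjoint cycles, with $r$ proportional to $N$.

Given the in-degrees, the expected number of these cycles is at most a constant $C$, and disjoint cycles involve independent inputs. The probability of $r$ disjoint cycles is thus at most $C^r/r!$, which decays faster than any exponential. This proves (G2).

At the nodes covered by (G2) the inputs are independent. Hence $x_i(T)=y_i(T)$, where $y_i(0)=1$ and $y_i(t+1)$ is $F$ applied to the values $y_j(t)$ of the inputs of $i$.

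### B. Counting self-consistent labelings

Give each node a label $z_i$ from a finite set $\mathcal A$, and let $\mathbf z_i$ be the list of labels of its inputs. Write $\hat\mu_z$ and $\hat\rho_z$ for the empirical distributions of labels and of lists. For a *fixed* labeling, the lists are independent under $\mathbb P$, with law $R_{\hat\mu_z}$.

Consider a rule $z_i=\Phi(\mathbf z_i,U_i)$, where the $U_i$ are independent, identically distributed marks. Let $\mathbb 1_i$ indicate that the rule holds at node $i$. For any $\mu$, any bounded $g$ and any $u\ge0$,

$$\mathbb E\sum_{z:\,\hat\mu_z=\mu}\ \prod_ie^{g(\mathbf z_i)}(\mathbb 1_i+u)\le\left[(1+u|\mathcal A|)\,E_{R_\mu}e^g\right]^N.\tag{10}$$

Indeed, each term has expectation $\prod_iW(z_i)$, with $W(a)=E_{R_\mu}[e^g(\mathbb 1_{\Phi=a}+u)]$. Extending the sum to all labelings gives $[\sum_aW(a)]^N$.

Let $Z$ count the solutions of the rule. Setting $g=u=0$ and summing over $\mu$ gives $\mathbb EZ\le(N+1)^{|\mathcal A|}$. An $n$-tuple of solutions is a single solution of the product rule on $\mathcal A^n$, so

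$$\mathbb EZ^n\le(N+1)^{|\mathcal A|^n}\qquad\text{for every }n.\tag{11}$$

Thus every moment grows at most polynomially. This is why counting labelings gives the correct entropy of networks.

### C. Lower bound

Take $\rho$ with $I(\rho)<\infty$. Round both $F(\mathbf x)$ and the entries of $\mathbf x$ down to multiples of $\delta$. This gives a joint law $\bar\rho(z_0,\mathbf z)$, with marginals $\bar\mu(z_0)$ and $\bar\rho(\mathbf z)$. By Eq. (2), $z_0\le F(\mathbf z)+k\delta$ on its support. Rounding cannot increase relative entropy, so the relative entropy of $\bar\rho(\mathbf z)$ with respect to $R_{\bar\mu}$ is at most $I(\rho)$.

Let $\Phi$ use its mark to sample from $\bar\rho(z_0|\mathbf z)$. Call a solution *good* if all pairs $(z_i,\mathbf z_i)$ lie in the support of $\bar\rho$, and if $\hat\mu_z$ and the mean in-degree are within a slowly vanishing tolerance of $\bar\mu$ and $c$. The number $Z_g$ of good solutions satisfies

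$$\mathbb EZ_g=E_{\bar\rho^{\otimes N}}\left[\mathbb 1_{\rm good}\prod_i\frac{R_{\hat\mu_z}(\mathbf z_i)}{\bar\rho(\mathbf z_i)}\right]\ge e^{-NI(\rho)-o(N)},\tag{12}$$

by the law of large numbers. Hölder's inequality gives $\mathbb EZ_g\le(\mathbb EZ^n)^{1/n}\,\mathbb P(Z_g>0)^{1-1/n}$. Using Eq. (11) with $n$ arbitrarily large, we obtain $\mathbb P(Z_g>0)\ge e^{-NI(\rho)-o(N)}$.

To obtain exactly $M$ edges, apply this construction to the first $(1-\eta)N$ nodes only. Requiring their inputs to stay among them costs a factor $e^{-O(\eta)N}$. The remaining nodes receive the label 0 and must have a prescribed total in-degree $c\eta N+o(N)$, of the correct parity. This has probability $e^{-o(N)}$.

Hence, with $\pi_0$-probability at least $e^{-N[I(\rho)+O(\eta)]}$, there is a labeling with mean at least $m(\rho)-\delta-2\eta$ and with $z_i\le F(\mathbf z_i)+k_i\delta$ at every node. Induction on time, using Eq. (2), gives $z_i\le y_i(T)+\delta TK^T$ at the nodes covered by (G2).

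We take $L>I(\rho)+1$, and then $\delta$ small compared with $\eta/(TK^T)$. On this event $m_T\ge m(\rho)-O(\eta)$. Letting $\eta\to0$ proves the lower bound in Eq. (8), for every $T$.

### D. Upper bound and typical networks

Now let $1/\delta$ be an integer, and let $\Phi$ be $F$ rounded *up* to a multiple of $\delta$. Iterate $\Phi$ starting from $z_i(0)=1$. Each label is non-increasing in time and changes at most $1/\delta$ times. So for some $t<T$, the labeling $z=z(t)$ violates the rule at no more than $N/(\delta T)$ nodes. It also satisfies $z\ge y(t)\ge y(T)$. By (G2), its mean $\bar z$ obeys $m_T\le\bar z+\eta$.

Take $\rho\in\mathcal K$ with $E_\rho k=c$, and any $I'<I(\rho)$. Choose a bounded continuous $g$ for which the right side of Eq. (9) exceeds $I'$. Suppose that $\hat\rho_z$ lies in a small neighborhood $\mathcal U$ of $\rho$, and that $\delta$ and $1/(\delta T)$ are small. Then $\hat\mu_z$ is close to $\mu_\rho$, and so

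$$E_{\hat\rho_z}g-\ln E_{R_{\hat\mu_z}}e^g>I'.$$

Markov's inequality, applied to Eq. (10) with $u=1/T$, yields

$$\frac1N\ln\pi_0(\hat\rho_z\in\mathcal U)\le-I'+\ln\left(1+\frac{|\mathcal A|}T\right)+\frac{\ln T}{\delta T}+o(1).$$

If $E_\rho k>c$, a small neighborhood of $\rho$ contains no empirical profile for large $N$. If $E_\rho k<c$, empirical profiles near $\rho$ put a finite fraction of the edges on an arbitrarily small fraction of the nodes, which violates (G1).

Cover a closed set $\mathcal C\subset\mathcal K$ by finitely many of these neighborhoods. For any $\varepsilon>0$, taking $\delta$ small, then $T$ large, then $N$ large gives

$$\frac1N\ln\mathbb E_{\pi_0}\left[e^{\beta N\bar z/2};\ \hat\rho_z\in\mathcal C\right]\le\max_{\mathcal C}\left[\frac\beta2m-I\right]+\varepsilon.\tag{13}$$

The choice $\mathcal C=\mathcal K$ completes the proof of Eq. (8).

Comparing Eq. (13) with the lower bound shows that $\hat\rho_z$ is typically near an optimal profile. For $\beta>0$ it also shows that $\bar z-m_T$ is typically small, since otherwise the Gibbs weight would fall exponentially short of $e^{\beta N\bar z/2}$. As $z_i\ge x_i(T)$ at all but $\eta N$ nodes, the two are then close at almost every node. By (G1) the exceptional nodes supply few edges, so the true profile is close to $\hat\rho_z$.

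### E. Blockmodels as trial profiles

Consider a blockmodel with block sizes $w_i$, in-degree distributions $p^i$ with means $k_i$, and input fractions $w_{j\to i}$. Its entropy per node, as computed in Ref. [6], falls short of that of the random network by

$$I_B=\sum_iw_i\Big[D(p^i\|p)+k_i\sum_jw_{j\to i}\ln\frac{w_{j\to i}}{w_j}\Big].\tag{14}$$

Iterate Eq. (1) block by block, starting from reliability one. The distributions decrease to limits $\mu_i$, whose means are the stationary reliabilities of the blocks. The lists in block $i$ then have $k\sim p^i$ and independent entries with law $\sum_jw_{j\to i}\mu_j$.

Mixing the blocks with weights $w_i$ gives a profile with the same mean reliability as the blockmodel. Convexity of relative entropy and the data-processing inequality give $I\le I_B$.

## V. Structural phase transition

Let $J(m)$ be the minimum of $I(\rho)$ subject to $m(\rho)=m$. This is the entropic cost of reliability $m$. It is lower semicontinuous, and

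$$\psi(\beta)=\max_m\,[\beta m/2-J(m)].\tag{15}$$

The stationary error of a typical network is $b^*=(1-m)/2$, with $m$ a maximizer. The order parameter $\phi$ of Ref. [6] is proportional to $m-m_r$. There are three regimes.

**Above the critical noise** ($P>P_r$), the threshold

$$\beta^*=\min_{m>0}\frac{2J(m)}m\tag{16}$$

is positive and finite, and the minimum is attained. Let $m^*>0$ be the largest minimizer. For $\beta<\beta^*$ we have $\psi=0$ and $m=0$. For $\beta>\beta^*$ every maximizer has $m\ge m^*$. The transition is therefore of first order.

**Below the critical noise** ($P<P_r$), every maximizer has $m>m_r$ for all $\beta>0$. As $\beta\to0$,

$$m=m_r+\frac{\Gamma m_r^2}{2[1-f'(m_r)]^2}\,\beta+o(\beta).\tag{17}$$

**At the critical noise** there is again no threshold, and as $\beta\to0$,

$$m\sim\left(\frac{\Gamma\beta}{4A^2}\right)^{1/3}.\tag{18}$$

The first-order line ends at this point. As $P\downarrow P_r$,

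$$\beta^*\sim\frac{16\sqrt{3A}}{9\Gamma}\,\Delta^{3/2},\qquad m^*\sim\sqrt{\frac{\Delta}{3A}}.\tag{19}$$

In Eqs. (18) and (19), $A$ and $\Gamma$ are evaluated at $P_r$. With $\alpha_k=(1-2P_r)a_k$, the constant $\Gamma$ is

$$\Gamma=\begin{cases}\dfrac1{m_r^2}\left[\mathrm{Var}\,\mu_r-\dfrac{\mathrm{Cov}(f_k(m_r),k)^2}{\mathrm{Var}\,k}\right],&P<P_r,\\[3ex]\dfrac{\mathrm{Var}(k\alpha_k)}{1-\langle k\alpha_k^2\rangle}-\dfrac{\mathrm{Cov}(k\alpha_k,k)^2}{\mathrm{Var}\,k},&P=P_r.\end{cases}\tag{20}$$

It is positive because neither $f_k(m_r)$, for $P<P_r$, nor $k\alpha_k$ is affine in $k$.

Here $\mu_r$ is the reliability distribution of the random network, that is, the law with mean $m_r$ that is reproduced by $F$ under $R_\mu$. It exists and is unique. Indeed, changing one input at a time and using multilinearity shows that this map contracts the Wasserstein distance between laws of mean $m_r$ by the factor $f'(m_r)<1$.

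All the derivations below use one consequence of multilinearity. If $\mu$ has mean $m$, then under $R_\mu$ we have $E[F|k]=f_k(m)$ and $EF=f(m)$.

### A. The transition above the critical noise

Let $\Lambda<1$. We show that for every $L>0$ there is a finite $C_L$ such that

$$J(m)\ge Lm-C_Lm^2.\tag{21}$$

In other words, the cost per unit of reliability diverges as $m\to0$.

The test function we need solves

$$g(x)=Lx+\frac\Lambda\theta\left(e^{g(\theta x)}-1\right),\qquad g(0)=0.\tag{22}$$

To construct it, iterate the right side starting from $g=0$. The iterates are power series whose coefficients are nonnegative and increase with each iteration.

Put $B=2L/(1-\Lambda)$, and choose $x_0>0$ so that $(\Lambda/\theta)(e^{B\theta x}-1)\le(1+\Lambda)Bx/2$ on $[0,x_0]$. By induction, all iterates are at most $Bx$ on this interval. The recursion then bounds them uniformly on $[0,x_0/\theta^n]$ for every $n$. They therefore converge to an entire solution with nonnegative coefficients.

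The function $u=e^g-1$ is increasing and convex on $[0,1]$, with $u(0)=0$. Continue it linearly beyond $x=1$, so that $0\le u''\le C'$ for some constant $C'$. Then $u(v+v')\le u(v)+u(v')+C'vv'$ for $v,v'\ge0$.

Apply this repeatedly to the bound on $F$ in Eq. (2). Convexity gives $u(\theta a_kx)\le a_ku(\theta x)$, and so

$$u(F)\le a_k\sum_ju(\theta x_j)+C'\sum_{j<l}x_jx_l.$$

Averaging under $R_\mu$, with $\mu=\mu_\rho$ and $\langle ka_k\rangle=\Lambda/\theta$, gives

$$E\,u(F)\le\frac\Lambda\theta E_\mu u(\theta x)+C_Lm^2.$$

Now insert $g(F)$ in Eq. (9) and use $\ln(1+v)\le v$. We find

$$I(\rho)\ge E_\mu\Big[g(x)-\frac\Lambda\theta u(\theta x)\Big]-C_Lm^2=Lm-C_Lm^2,$$

which proves Eq. (21).

Pinsker's inequality also gives $J(m)\ge2[m-f(m)]^2\ge2\Delta^2m^2$. Moreover, $J(0)=0$, and the blockmodel constructed in Sec. VI shows that $J(m)$ is finite for some $m>0$. Thus $J(m)/m$ is positive, lower semicontinuous, somewhere finite, and divergent at zero. Its minimum is attained at a positive $m$.

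For $\beta<\beta^*$, every $m>0$ gives a negative value in Eq. (15). For $\beta>\beta^*$, any maximizer satisfies

$$\frac{\beta-\beta^*}2\,m\ge\frac\beta2m-J(m)\ge\frac{\beta-\beta^*}2\,m^*,$$

so $m\ge m^*$, as claimed.

The discontinuity is also present within the blockmodel ansatz. A blockmodel with $m>0$ that is at least as favorable as the random network has $\beta m/2\ge I_B\ge J(m)$. Taking $L\ge1+\beta/2$ in Eq. (21) gives $m\ge1/C_L$, whatever the number of blocks.

### B. The entropic cost near the random network

We next show that

$$J(m)=[1+o(1)]\,\frac{\omega(m)^2}{2\Gamma}\tag{23}$$

in either of two limits:

- **(a)** $P<P_r$ is fixed and $m\downarrow m_r$.
- **(b)** $m\to0$ with $0\le\Delta=O(m^2)$, and $\Gamma$ is evaluated at $P_r$.

In both cases $0<\omega=o(m)$. Below, $E$ denotes the average under $R_\mu$, and $s=E_\mu x^2\ge m^2$. The symbol $C$ denotes constants that are uniform for $P$ near the value considered.

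We remove from $F$ its linear dependence on $k$ by defining

$$Y=F-f(m)-\zeta(k-c),\qquad\zeta=\frac{\mathrm{Cov}(f_k(m),k)}{\mathrm{Var}\,k}=O(m).$$

Then $EY=E[Yk]=0$ and $EY^2=\mathrm{Var}\,F-\zeta^2\,\mathrm{Var}\,k$.

*The variance of $Y$.* We first show that profiles with $I=o(m^2)$ have $EY^2=[\Gamma+o(1)]m^2$. In limit (a), every limit point of such profiles has $I=0$ and mean $m_r$. It therefore equals $R_{\mu_r}$, and the claim follows from Eq. (20).

In limit (b) we use

$$\langle f_k(m)^2\rangle+\Big\langle\frac{f_k'(m)^2}k\Big\rangle(s-m^2)\le EF^2\le\langle(\theta ka_k)^2\rangle m^2+\langle k\theta^2a_k^2\rangle(s-m^2).\tag{24}$$

The upper bound follows from Eq. (2). For the lower bound, expand $F$ at fixed $k$ in products of the variables $x_j-m$. These products are orthogonal, and we keep only the constant and linear terms.

Equation (9) with $g=\pm\varepsilon F^2$ and $0<\varepsilon\le1$ gives

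$$|s-EF^2|\le\varepsilon EF^2+I/\varepsilon.\tag{25}$$

The coefficients on the two sides of Eq. (24) have the same limits, and $\langle k\alpha_k^2\rangle\le1-2P_r<1$. Letting $\varepsilon\to0$ slowly, we find $s=O(m^2)$ and

$$s=\langle k^2\alpha_k^2\rangle m^2+\langle k\alpha_k^2\rangle(s-m^2)+o(m^2).$$

Since $\langle k\alpha_k\rangle=1$ and $\mathrm{Var}\,F=s-m^2+o(m^2)$, this gives the second line of Eq. (20).

*Lower bound.* We have $|Y|\le Ck$ and $Y^2\le Ck\sum_jx_j^2+Ck^2m^2$. Hence $E|Y|^3e^{|Y|}\le Cs$. Also $E_\rho Y=m\omega$, because $E_\rho k=c$. Equation (9) with $g=tY$ therefore gives

$$I\ge tm\omega-\tfrac12t^2EY^2-Ct^3s,\qquad0\le t\le1.\tag{26}$$

If $I=o(m^2)$, the choice $t=\omega/(\Gamma m)\to0$ yields $I\ge[1-o(1)]\omega^2/2\Gamma$. If $I$ is at least of order $m^2$, this bound holds trivially.

*Upper bound.* We tilt $R_\mu$ by a bounded version of $Y$. Put $K=\omega^{-1/2}$ and $\chi(k)=\min(k,K)-\langle\min(k,K)\rangle$, and define

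$$\tilde Y=F-f(m)-\frac{\mathrm{Cov}(f_k(m),k)}{\mathrm{Cov}(\chi,k)}\,\chi(k),\qquad\tau=\frac{m\omega}{E[\tilde YF]}.$$

For any $\mu$ with mean $m$, we have $E\tilde Y=E[\tilde Yk]=0$.

The difference $\tilde Y-Y$ depends only on $k$ and has $L^2$ norm $o(m)$. So both $E[\tilde YF]$ and $E\tilde Y^2$ equal $EY^2+o(m^2)$, uniformly in $\mu$. Furthermore, $EY^2\ge\mathrm{Var}(E[Y|k])\ge m^2/C$. It follows that $\sup|\tau\tilde Y|=O(\omega/m+\omega K)\to0$.

Consequently $\rho=(1+\tau\tilde Y)R_\mu$ is a probability distribution, with $E_\rho k=c$ and $E_\rho F=m$. The map $\mu\mapsto\mu_\rho$ is continuous and preserves the compact convex set of laws on $[0,1]$ with mean $m$. By Schauder's theorem it has a fixed point, at which

$$I(\rho)=[1+o(1)]\,\frac{\tau^2E\tilde Y^2}2=[1+o(1)]\,\frac{m^2\omega^2}{2EY^2}.$$

This is $O(\omega^2)=o(m^2)$, so the variance estimate above applies. Equation (23) follows.

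### C. Exponents and amplitudes

For $P<P_r$, the random network gives $\psi\ge\beta m_r/2$. Optimal profiles therefore have $m\ge m_r$ and $I\le\beta/2$, and they converge to $R_{\mu_r}$ as $\beta\to0$. Substituting $\omega\sim[1-f'(m_r)](m-m_r)/m_r$ into Eqs. (23) and (15) gives Eq. (17).

In particular, $\psi>\beta m_r/2$ for small $\beta$. The same trial profile gives this strict inequality at every larger $\beta$. Hence $m>m_r$ for all $\beta>0$.

For $P\ge P_r$ near $P_r$, we must also exclude values of $m$ outside limit (b). Equations (24) and (25), with a small fixed $\varepsilon$, give $s\le C(m^2+I)$. Since $EY^2\le Cs$, Eq. (26) becomes $(1+C)I\ge tm\omega-Ct^2m^2$. Choosing $t=\min(1,\omega/2Cm)$ and enlarging the constant, we obtain

$$J(m)\ge C^{-1}\min(m\omega,\omega^2)\qquad\text{for all }m\in(0,1].\tag{27}$$

Recall that $\omega\ge\Delta+m^2/C$. At $P=P_r$, Eq. (27) forces the maximizers to satisfy $m=O(\beta^{1/3})$. Maximizing $\beta m/2-A^2m^4/2\Gamma$ then gives Eq. (18). The absence of a threshold follows as before.

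For $P\downarrow P_r$, Eq. (27) shows that $J(m)/m\gg\Delta^{3/2}$ unless $m$ is of order $\sqrt\Delta$. In that range Eq. (23) applies, so

$$\beta^*\sim\min_m\frac{(\Delta+Am^2)^2}{\Gamma m}.$$

The minimum lies at $Am^2=\Delta/3$, which gives Eq. (19).

## VI. The segregated core

We now fix any $P\in(0,1/2)$ and let $\beta\to\infty$. A node with $k$ perfectly reliable inputs has error $e_k=[1-f_k(1)]/2$. Adding two inputs gives

$$e_k-e_{k+2}=\theta\binom{k}{(k+1)/2}[P(1-P)]^{(k+1)/2}.\tag{28}$$

Successive differences have ratio $4P(1-P)(k+2)/(k+3)<1$. Thus $e_k$ is strictly convex, and it is of order $k^{-1/2}e^{-\xi k}$, where $\xi=-\frac12\ln[4P(1-P)]$.

Let $k_-<c\le k_+$ be consecutive odd integers, and let $q$ be the distribution on them with mean $c$. Define

$$b_\infty=\sum_kq_ke_k,\qquad\gamma=\frac{e_{k_-}-e_{k_+}}2,\qquad K_\beta=\frac{\ln\beta}\xi.$$

Let $K_\pm$ be the odd integers nearest to $K_\beta\pm\sqrt{K_\beta}$. We call *core* the set of nodes with in-degree above $K_-$. Denote its relative size by $w_c$, its mean in-degree by $k_c$, and the fraction of all edges that originate in it by $E_c$. We will show that typical networks satisfy

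$$w_c\sim\frac{c\,\xi}{\gamma\beta\ln\beta},\qquad k_c\sim\frac{\ln\beta}\xi,\qquad E_c\to1,\qquad b^*-b_\infty\sim\frac c\beta,\tag{29}$$

and that

$$\psi=\beta\Big(\frac12-b_\infty\Big)-c\Big(1+\ln\frac{\gamma\beta\ln\beta}{c\,\xi}\Big)-D(q\|p)+o(1).\tag{30}$$

For odd $c$, the value $b_\infty=e_c$ was identified in Ref. [5] as the best attainable error. By strict convexity, $b_\infty$ lies below the value $\langle e_k\rangle$ taken as the minimum in Ref. [6]. The order parameter of that work therefore exceeds one under strong selection.

### A. A trial network

Put $d_k=e_k-b_\infty+\gamma(k-c)$. By convexity, $d_k$ vanishes at $k_\pm$ and is positive elsewhere. Also $d_k/k\to\gamma$. For any profile with mean in-degree $c$, the error $b=[1-m(\rho)]/2$ splits into two nonnegative parts,

$$b-b_\infty=E_\rho d_k+\tfrac12E_\rho[f_k(1)-F].\tag{31}$$

Maximizing Eq. (8) is the same as minimizing $\mathcal G=\beta(b-b_\infty)+I$.

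Take a block of size $w_0=c/(\gamma\beta K_\beta)$ and in-degree $K_+$, and let it supply all inputs. Give the other nodes in-degrees $k_\pm$, in the proportions that make the overall mean equal to $c$.

A majority of $K$ independent inputs, each wrong with probability $P'\le1/2$, fails with probability at most $[4P'(1-P')]^{K/2}$. So if the error in the small block is at most $1/K_+$ at one step, it is at most $Ce^{-\xi K_+}=o(1/\beta)$ at the next. Starting from zero, it remains $o(1/\beta)$ forever.

The second term of Eq. (31) is then $o(1/\beta)$, and the first is $w_0d_{K_+}\sim c/\beta$. Equation (14) gives $I\le c\ln(1/w_0)+D(q\|p)+o(1)$. Hence

$$\min\mathcal G\le c+c\ln(1/w_0)+D(q\|p)+o(1).\tag{32}$$

### B. Necessity of the core

Consider any optimal profile, so that $\mathcal G=O(\ln\beta)$. Call a reliability *high* if it exceeds $f_{K_-}(1)$. Only core nodes can have high reliability. Let $w\le w_c$ be the fraction of nodes with high reliability, and let $n$ be the fraction of edges whose source does not have it.

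For $k\ne k_\pm$ we have $d_k\ge k/C$. By Eq. (31), such nodes receive only a fraction $O(\beta^{-1}\ln\beta)$ of the edges. In particular, the in-degree distribution $\rho_k$ converges to $q$.

A node of in-degree $k_\pm$ that has an input $x_j$ which is not high satisfies

$$f_k(1)-F\ge\frac{f_k'(1)}k(1-x_j)\ge\frac{e_{K_-}}C.$$

The quantity $\beta e_{K_-}$ is of order $K_\beta^{-1/2}e^{\xi\sqrt{K_\beta}}$, which exceeds every power of $\ln\beta$. Equation (31) therefore implies $n=o(1/\ln\beta)$, and $E_c\ge1-n\to1$.

Let $\nu$ be the reliability distribution of the source of a random edge. The chain rule, superadditivity and convexity of relative entropy give the first inequality below. The second follows by recording only whether the reliability is high:

$$I\ge D(\rho_k\|p)+cD(\nu\|\mu_\rho)\ge D(\rho_k\|p)+c(1-n)\ln(1/w)-cH(n).\tag{33}$$

Here $H$ is the binary entropy. It follows that $\ln(1/w)=O(\ln\beta)$, so $n\ln(1/w)\to0$. Lower semicontinuity of $D(\cdot\|p)$ then yields

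$$I\ge D(q\|p)+c\ln(1/w_c)-o(1).$$

The core nodes contribute at least $[\gamma-o(1)]w_ck_c$ to the first term of Eq. (31). Writing $v=w_c/w_0$, we obtain

$$\mathcal G\ge c\Big\{[1-o(1)]\,v\,\frac{k_c}{K_\beta}-\ln v\Big\}+c\ln(1/w_0)+D(q\|p)-o(1).$$

Now $k_c/K_\beta\ge1-o(1)$, and $v-\ln v\ge1$ with equality only at $v=1$. Comparison with Eq. (32) forces $v\to1$, $k_c\sim K_\beta$ and $\beta(b-b_\infty)\to c$. This proves Eqs. (29) and (30) for optimal profiles.

The statements pass to typical networks by Sec. IV D. At fixed mean in-degree, $w_c$ and $w_ck_c$ are continuous functions of the profile, and $1-n$ is lower semicontinuous. The bound $E_c\ge1-n$ holds on every network, because $x_i(T)\le f_{k_i}(1)$.

## VII. Conclusion

We have obtained the free energy of Boolean networks selected for robustness against noise, without restricting their topology. The way robustness emerges depends on whether the unselected network already has memory.

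If it does, its nodes differ in reliability, and selection can favor the more reliable ones as regulators. The gain is linear in this bias and the entropic cost is quadratic, so there is no threshold. Blocks with Poisson in-degrees hide these differences between individual nodes, which offers an explanation for the threshold found in Ref. [6].

If the unselected network has no memory, a very small amount of it always costs more entropy than it returns in fitness. Memory then appears with a finite jump. The jump vanishes as $P\downarrow P_r$, so it may be hard to resolve numerically.

In both regimes, strong selection produces a segregated core. The core must be dense enough to make its own error negligible. Its size is set by a balance between the entropy of choosing regulators from a small set and the inputs that this set takes from the rest of the network.

Our results concern the equilibrium ensemble. They do not give the time an evolving population needs to cross the first-order transition, and they do not exclude further transitions at intermediate selective pressure.
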